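\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.75,hscale=0.75]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fX}{\mathfrak X}
\newcommand{\bL}{\mathbb L}
\newcommand{\rt}{\mathrm t}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\dAn}{\mathrm{dAn}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\RHilb}{\mathbf R\mathrm{Hilb}}
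\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The derived non-archimedean Hilbert space via duality on the base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ant\'onio and Porta that the derived Hilbert functor of a separated rigid analytic space is representable. The essential point is to construct a left adjoint to the pullback of almost perfect complexes along a proper flat map. We obtain it from Kiehl's finiteness theorem and linear duality over a Tate algebra, by adapting a formula of Flenner and Hall. No derived formal geometry is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

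Fix a field $k$, complete for a non-trivial non-archimedean absolute value, and a separated morphism $X\to S$ of rigid $k$-analytic spaces. The derived Hilbert functor $\RHilb(X/S)$ assigns to a derived affinoid $T$ over $S$ the space of closed immersions $Y\to X_T=X\times_S T$ for which the projection $q\colon Y\to T$ is proper and flat. We give a new proof of the following statement. For $S=\Sp(k)$ it is the main theorem of Ant\'onio and Porta \cite{AP}.

\begin{thmintro}[Theorem \ref{thm:main}]\label{intro:main}
The functor $\RHilb(X/S)$ is representable by a derived $k$-analytic space.
\end{thmintro}

Like \cite{AP}, we use the criterion of Porta and Yu \cite{PYrep} to pass from the underived functor to the derived one. The difficulty lies in the cotangent complex. To construct it, one applies a left adjoint $q_+$ of $q^*$ to $\bL_{Y/X_T}$. This complex is only almost perfect, while the functor $q_+$ of \cite{PYhom} is defined on perfect complexes.

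Ant\'onio and Porta import $q_+$ from algebraic geometry through derived formal models. This takes a localization theorem for almost perfect complexes, a study of their categories of formal models, a derived flattening theorem, and Lurie's algebraic plus pushforward \cite[\S\S3--5]{AP}. We replace all of this with one formula.

\begin{thmintro}[Theorem \ref{thm:plus} and Proposition \ref{prop:bc}]\label{intro:plus}
Let $f\colon Y\to T$ be proper and flat, where $T$ is a derived affinoid with ring of functions $A$. Choose a Tate algebra $R$ and a map $R\to A$ that is surjective on $\pi_0$, and put $D=\Hom_R(-,R)$. Then
\[ f_+\cF = D\Hom_Y(\cF,f^*DA) \]
defines a left adjoint to $f^*\colon\Coh^+(T)\to\Coh^+(Y)$. It commutes with arbitrary base change.
\end{thmintro}

Duality is used only over the regular ring $R$, and never on $Y$. Base change is checked at closed points, whose residue fields are finite over $k$. The whole argument is contained in Section \ref{sec:plus}. Sections \ref{sec:def} and \ref{sec:rep} verify the remaining hypotheses of the criterion, including those left to the reader in \cite{AP}. They also recover the theorem on mapping spaces proved there.

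The formula for $f_+$ has a history. It is due to Flenner \cite{Flenner} for complex spaces and, independently, to Hall \cite[Theorem B]{Hall} for noetherian algebraic stacks with a dualizing complex. Our proof of the adjunction follows Hall's. What we add is that the argument works over a derived affinoid, where $DA$ may be unbounded, and that this is enough for Theorem \ref{intro:main}. Treating finite base changes first is the strategy of the proper base change theorem in \cite{PYhom}. Section \ref{sec:def} is Milnor patching in the style of \cite[Chapter 16]{SAG}; see \cite[\S3]{PYK} for related analytic statements. In a different foundational framework, Wang \cite[\S6.1]{Wang} obtains left adjoints of this kind from a six-functor formalism.

The underived functor $\Hilb(X/S)$ is an input to both proofs. Ant\'onio and Porta quote from Conrad and Gabber \cite{CG} that it is an ordinary analytic space. A reader who accepts this can skip Appendix \ref{app}. Since \cite{CG} appears to be unpublished, the appendix deduces from published results the weaker fact that we need, namely that $\Hilb(X/S)$ has an \'etale atlas.

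\medskip
\paragraph{\textbf{Notation and conventions}}
We write $\dAn$ for the $\infty$-category of derived $k$-analytic spaces of \cite{PYspaces}. As in \cite{AP}, the truncation $\rt_0Y$ of an object may be an analytic Deligne--Mumford stack. A \emph{chart} of $Y$ is an \'etale map $V\to Y$ from a derived affinoid, and $\cO(V)$ is its simplicial ring of functions.

All functors are derived and indexing is homological. We write $M\ge a$ (resp.\ $M\le a$) if $\pi_iM=0$ for $i<a$ (resp.\ $i>a$). The category $\Coh(Y)$ consists of the possibly unbounded modules with coherent homotopy sheaves. Its subcategories of objects bounded below and bounded above are $\Coh^+(Y)$ and $\Coh^-(Y)$. Thus $\Coh^+(Y)$ is the category of almost perfect complexes. We use the same notation for noetherian simplicial rings. Finally, $\Hom$ is the mapping complex, $\Map$ is the mapping space, and $\bL$ is the analytic cotangent complex.

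\section{Preliminaries on derived non-archimedean geometry}

A morphism in $\dAn$ is \emph{finite}, \emph{proper} or a \emph{closed immersion} if its truncation is representable by maps of analytic spaces with that property. It is \emph{flat} if it induces flat maps of simplicial rings on charts; pullback along it is then $t$-exact. These classes are stable under base change and \'etale local on the target.

A \emph{thickening} is a closed immersion whose truncation is defined by a nilpotent ideal. It does not change the underlying $\infty$-topos, and a thickening of an affinoid is affinoid. The underlying algebra functor is conservative and commutes with truncations \cite[\S3]{PYspaces}. So a morphism that is an equivalence on $\infty$-topoi and on the rings of charts is an equivalence.

We use the following foundational results.

\begin{enumerate}
\item[(P1)] \cite[Theorem 3.4]{PYhom}. For a derived affinoid $T$, global sections give a $t$-exact equivalence $\Coh(T)\simeq\Coh(\cO(T))$. Evaluating on charts, it follows that any $\cG\in\Coh(Y)$ is the limit of its truncations $\tau_{\le m}\cG$.

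\item[(P2)] \cite[Proposition 4.2]{PYhom}. If $V\to T\leftarrow T'$ are maps of derived affinoids and $T'\to T$ is finite, then $\cO(V\times_TT')\simeq\cO(V)\otimes_{\cO(T)}\cO(T')$.

\item[(P3)] \cite[Theorem 6.5]{PYrep}. The pushout of two closed immersions $Y_1\leftarrow Y_0\to Y_2$ of $\dAn$, formed in structured $\infty$-topoi, lies in $\dAn$. For thickenings, it is the common $\infty$-topos with structure sheaf $\cO_{Y_1}\times_{\cO_{Y_0}}\cO_{Y_2}$, and it is a thickening of each $Y_i$.

\item[(P4)] \cite[\S5.2, Proposition 5.12, Corollary 5.40]{PYrep}. For $Y\to Z$ in $\dAn$, the complex $\bL_{Y/Z}$ lies in $\Coh^{\ge0}(Y)$ and commutes with base change on $Z$. For $\cG\in\Coh^{\ge0}(Y)$, let $Y[\cG]$ be the split square-zero extension. Then $\Map(\bL_{Y/Z},\cG)$ is the space of $Z$-morphisms $Y[\cG]\to Y$ extending the identity of $Y$.

\item[(P5)] \cite{Kiehl}. On an analytic space proper over an affinoid $\Sp(A)$, the cohomology groups of a coherent sheaf are finitely generated $A$-modules.
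\end{enumerate}

Let $F$ be a presheaf of spaces on derived affinoids. For $x\in F(T)$ and $M\in\Coh^{\ge0}(T)$, put
\[ \Der_F(x;M)=\fib_x\big(F(T[M])\to F(T)\big). \]
We say that $F$ has a \emph{global cotangent complex} if two conditions hold. First, for each $x$ there is $\bL_{F,x}\in\Coh^+(T)$ with $\Der_F(x;-)\simeq\Map(\bL_{F,x},-)$. Second, for each $u\colon T'\to T$ the comparison map between $\bL_{F,xu}$ and $u^*\bL_{F,x}$ is an equivalence. Working with derived affinoids over $S$ gives the relative versions $\Der_{F/S}$ and $\bL_{F/S,x}$.

\begin{thm}[{Porta--Yu \cite[Theorem 7.1]{PYrep}}]\label{thm:PY}
A hypercomplete \'etale sheaf $F$ on derived affinoids is representable by a derived analytic space if the following conditions hold.
\begin{enumerate}
\item[(a)] $F$ is \emph{infinitesimally cartesian}: for $M\in\Coh^{\ge1}(T)$, it sends the pushout of a derivation $T[M]\to T$ and the zero derivation to a pullback.
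\item[(b)] $F$ is \emph{convergent}: $F(T)\simeq\lim_nF(\rt_{\le n}T)$.
\item[(c)] $F$ has a global cotangent complex.
\item[(d)] The restriction of $F$ to underived affinoids is a sheaf of sets with an \'etale atlas.
\end{enumerate}
\end{thm}

In \cite{PYrep} smooth atlases are allowed, and the conclusion is that $F$ is a geometric stack. The proof lifts the given atlas of the truncation to an atlas of $F$. A smooth map with \'etale truncation is \'etale. So under (d) the stack $F$ is glued from derived affinoids along \'etale maps, which is the form stated above.

\section{The plus pushforward via duality}\label{sec:plus}

Let $T$ be a derived affinoid and $A=\cO(T)$. We identify $\Coh(T)$ with $\Coh(A)$. Since $A$ is noetherian, attaching finitely many cells in each degree shows the following:
\begin{equation}\label{eq:approx}
\text{for $N\in\Coh^+(A)$ and $m\in\mathbb Z$, there is a map $P\to N$ with $P$ perfect and cofiber $\ge m$.}
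\end{equation}

Embed $\rt_0T$ as a closed subspace of a closed unit polydisc $\mathbf D^n$, and lift the coordinates to $A$. The resulting map $T\to\mathbf A^n$ factors through the open subspace $\mathbf D^n$, because its truncation does. We obtain a map $R=k\langle x_1,\dots,x_n\rangle\to A$ that is surjective on $\pi_0$. For an $A$-module $M$, define $A$-modules
\[ \omega=\Hom_R(A,R),\qquad DM=\Hom_R(M,R)\simeq\Hom_A(M,\omega). \]

\begin{lem}\label{lem:dual}
If $M\ge a$ then $DM\le-a$, and if $M\le a$ then $DM\ge-a-n$. The functor $D$ preserves $\Coh(A)$, and $M\to DDM$ is an equivalence for $M\in\Coh(A)$. Thus $D$ is an anti-equivalence of $\Coh(A)$ exchanging $\Coh^+(A)$ and $\Coh^-(A)$.
\end{lem}

\begin{proof}
The ring $R$ is regular of dimension $n$, so it has an injective resolution of length $n$. This gives the bounds. By the bounds, each homotopy group of $DM$ or $DDM$ depends only on a bounded truncation of $M$. We may therefore assume that $M\in\Coh(A)$ is bounded. Then $M$ is perfect over $R$, and the remaining claims are clear.
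\end{proof}

Let $f\colon Y\to T$ be proper and flat, and fix $\cF\in\Coh^{\ge0}(Y)$. For an $A$-module $M$, write $f^*M=\cO_Y\otimes_AM$ and consider the $A$-module
\[ E(M)=\Hom_Y(\cF,f^*M). \]

\begin{lem}\label{lem:finite}
The functor $E$ sends $\Coh^{\le b}(A)$ to $\Coh^{\le b}(A)$.
\end{lem}

\begin{proof}
Let $M\in\Coh^{\le b}(A)$. By flatness $f^*M\in\Coh^{\le b}(Y)$, so the sheaf $\cH=\mathcal Hom(\cF,f^*M)$ is $\le b$. On a chart, \eqref{eq:approx} lets us replace $\cF$ by a perfect complex without changing a given $\pi_j\cH$. Hence every $\pi_j\cH$ is coherent. In the spectral sequence
\[ \mathrm H^i(\rt_0Y,\pi_j\cH)\Longrightarrow\pi_{j-i}E(M), \]
the non-zero terms have $i\ge0$ and $j\le b$. So there are finitely many in each total degree, and none in total degree $>b$. Each is finitely generated by (P5).
\end{proof}

\begin{thm}\label{thm:plus}
The functor $f^*\colon\Coh^+(T)\to\Coh^+(Y)$ has a left adjoint, given by
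\[ f_+\cF=D\Hom_Y(\cF,f^*\omega). \]
\end{thm}

\begin{proof}
After a shift we may assume $\cF\ge0$. The two lemmas show that $\omega$ and $E(\omega)$ lie in $\Coh^{\le0}(A)$, and hence that $DE(\omega)\in\Coh^+(A)$. We must show that this object corepresents $E$.

For $N\in\Coh^+(A)$, evaluation gives maps $N\otimes_AE(DN)\to E(N\otimes_ADN)\to E(\omega)$. Their composite defines a natural transformation of exact functors
\[ \theta_N\colon E(DN)\longrightarrow\Hom_A(N,E(\omega)). \]
It is an equivalence for $N=A$, and so for perfect $N$. If $N\ge m$, its source and target are both $\le-m$ by the two lemmas. For arbitrary $N$, it then follows from \eqref{eq:approx} that $\fib(\theta_N)\le-m$ for every $m$. So $\theta_N$ is always an equivalence.

For $M\in\Coh^-(A)$, take $N=DM$. Lemma \ref{lem:dual} gives natural equivalences
\[ E(M)\simeq E(DDM)\simeq\Hom_A(DM,E(\omega))\simeq\Hom_A(DE(\omega),M). \]
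For $M\in\Coh^+(A)$, flatness and (P1) give $f^*M\simeq\lim_mf^*\tau_{\le m}M$. Therefore
\[ E(M)\simeq\lim_mE(\tau_{\le m}M)\simeq\lim_m\Hom_A(DE(\omega),\tau_{\le m}M)\simeq\Hom_A(DE(\omega),M), \]
naturally in $M$.
\end{proof}

\begin{prop}\label{prop:bc}
Let $u\colon T'\to T$ be a map of derived affinoids, and let $g\colon Y'\to T'$ and $v\colon Y'\to Y$ be the projections from $Y'=Y\times_TT'$. Then the Beck--Chevalley map $\beta_u\colon g_+v^*\to u^*f_+$ is an equivalence on $\Coh^+(Y)$.
\end{prop}

\begin{proof}
Suppose first that $u$ is finite. Then $u_*$ and $v_*$ preserve $\Coh^+$, and on right adjoints $\beta_u$ induces the map $f^*u_*\to v_*g^*$. On a chart $V$ of $Y$, this is
\[ \cO(V)\otimes_{\cO(T)}M\longrightarrow\cO(V\times_TT')\otimes_{\cO(T')}M, \]
which is an equivalence by (P2).

In general, let $\kappa$ be the residue field of a maximal ideal of $\pi_0\cO(T')$, and let $i\colon\Sp(\kappa)\to T'$ be the inclusion. By the affinoid Nullstellensatz $\kappa$ is finite over $k$, so both $i$ and $ui$ are finite. Beck--Chevalley maps compose: $\beta_{ui}\simeq(i^*\beta_u)\circ(\beta_iv^*)$. By the first case, $i^*\beta_u$ is an equivalence.

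Thus, on any object, the cofiber of $\beta_u$ is an almost perfect complex whose fiber at every maximal ideal vanishes. By Nakayama's lemma it has no lowest non-zero homotopy group, so it is zero.
\end{proof}

\begin{rem}
For a proper flat map to an arbitrary $T\in\dAn$, Proposition \ref{prop:bc} shows that the left adjoints over the charts of $T$ glue. So $f_+$ exists and commutes with base change in the generality of \cite[\S5]{AP}. We only need the affinoid case.
\end{rem}

\section{Deformations of flat families}\label{sec:def}

From now on $H=\RHilb(X/S)$, regarded as a functor on derived affinoids over $S$.

\begin{lem}\label{lem:nil}
Let $T_0\to T$ be a thickening of derived affinoids. A morphism over $T$ is a closed immersion, an equivalence, flat or proper as soon as its base change to $T_0$ is.
\end{lem}

\begin{proof}
The base change alters neither the $\infty$-topoi nor the underlying reduced spaces, and properness depends only on the latter. For the other properties, consider the map $B\to C$ induced on the rings of charts. By (P2), its base change is $B_0\to C\otimes_BB_0$, where $\pi_0B\to\pi_0B_0$ is surjective with nilpotent kernel.

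By Nakayama's lemma, a bounded below $B$-module $Q$ is $\ge m$ whenever $Q\otimes_BB_0$ is. Taking $Q=\cofib(B\to C)$ settles closed immersions and equivalences. For flatness, note that a discrete $B$-module $Q$ is a finite extension of discrete $B_0$-modules. So $C\otimes_BQ$ is discrete if $C\otimes_BB_0$ is flat over $B_0$.
\end{proof}

\begin{prop}\label{prop:glue}
Let $T_1\leftarrow T_0\to T_2$ be thickenings of derived affinoids over $S$, with pushout $T$. Then base change gives an equivalence
\[ \dAn_{/T}\simeq\dAn_{/T_1}\times_{\dAn_{/T_0}}\dAn_{/T_2}, \]
with inverse $(Y_1,Y_0,Y_2)\mapsto Y_1\amalg_{Y_0}Y_2$. Consequently $H(T)\simeq H(T_1)\times_{H(T_0)}H(T_2)$.
\end{prop}

\begin{proof}
The pushout exists by (P3) and is left adjoint to base change. The unit and counit are equivalences on $\infty$-topoi, so we examine them on charts, using (P2). Put $A_i=\cO(T_i)$ and $A=\cO(T)=A_1\times_{A_0}A_2$. The counit corresponds to
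\[ B\longrightarrow(B\otimes_AA_1)\times_{B\otimes_AA_0}(B\otimes_AA_2), \]
which is an equivalence because $B\otimes_A-$ is exact.

For the unit, let $B_i$ be the rings of corresponding charts of the $Y_i$. Put $B=B_1\times_{B_0}B_2$ and $C_i=\cofib(B\otimes_AA_i\to B_i)$. The $C_i$ are connective, and $C_i\otimes_{A_i}A_0\simeq C_0$. The previous equivalence gives $C_1\times_{C_0}C_2\simeq0$, that is, $C_1\oplus C_2\simeq C_0$. Suppose that all $C_i\ge m$. Then each of $\pi_mC_1$ and $\pi_mC_2$ surjects onto their direct sum $\pi_mC_0$ by its inclusion as a summand. So all three groups vanish. By induction, all $C_i$ are zero.

For the last claim, pass to objects over $X_T$ and apply Lemma \ref{lem:nil} to $T_1\to T$.
\end{proof}

\begin{lem}\label{lem:conv}
The functor $H$ is convergent.
\end{lem}

\begin{proof}
If $Y\to T$ is flat, then $Y\times_T\rt_{\le n}T\simeq\rt_{\le n}Y$ by (P2), and $Y$ is the colimit of these truncations. Conversely, a compatible system of flat maps $Y_n\to\rt_{\le n}T$ satisfies $\rt_{\le n}Y_{n+1}\simeq Y_n$. Its colimit $Y$ is the common $\infty$-topos equipped with $\lim_n\cO_{Y_n}$, which is an analytic structure because the transition maps are local. Evaluating on charts and using (P1) gives $\rt_{\le n}Y\simeq Y_n$. Hence $Y$ is a derived analytic space, flat over $T$.

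These two constructions are mutually inverse, and an $S$-morphism $Y\to X$ is the same as a compatible system of $S$-morphisms $Y_n\to X$. The remaining conditions defining $H$ involve only $\rt_0Y$.
\end{proof}

\section{Representability of the derived Hilbert functor}\label{sec:rep}

\begin{prop}\label{prop:cot}
The functor $H$ has a global cotangent complex relative to $S$. At the point $x\in H(T)$ given by $Y\to X_T$, with projection $q\colon Y\to T$, it is
\[ \bL_{H/S,x}=q_+(\bL_{Y/X_T})[-1]. \]
\end{prop}

\begin{proof}
Let $M\in\Coh^{\ge0}(T)$ and $N=M[1]$. Then $T[M]$ is the pushout of two copies of the projection $T[N]\to T$. Proposition \ref{prop:glue} gives
\[ \Der_{H/S}(x;M)\simeq\Omega\Der_{H/S}(x;N), \]
where loops are based at the trivial deformation $Y_N=Y\times_TT[N]$. The right side is the space of automorphisms of $Y_N$ over $X_{T[N]}$ extending the identity of $Y$. By Lemma \ref{lem:nil}, every endomorphism extending the identity is an automorphism. Since $Y_N=Y\times_{X_T}X_{T[N]}$, we obtain the space of $X_T$-morphisms $Y_N\to Y$ extending the identity.

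The natural map $Y[q^*N]\to Y_N$ is an equivalence. Indeed, by (P2) it is given on charts by $B\otimes_A(A\oplus N)\simeq B\oplus(B\otimes_AN)$. Now (P4) and Theorem \ref{thm:plus} yield
\[ \Der_{H/S}(x;M)\simeq\Map(\bL_{Y/X_T},q^*M[1])\simeq\Map\big(q_+(\bL_{Y/X_T})[-1],M\big). \]

Each step in the first equivalence is compatible with pullback along a map $u\colon T'\to T$, and $\bL_{Y/X_T}$ commutes with this base change by (P4). The comparison map $\bL_{H/S,xu}\to u^*\bL_{H/S,x}$ is therefore $\beta_u$ evaluated on $\bL_{Y/X_T}[-1]$. It is an equivalence by Proposition \ref{prop:bc}.
\end{proof}

\begin{thm}\label{thm:main}
For every separated morphism $X\to S$ of $k$-analytic spaces, $\RHilb(X/S)$ is representable by a derived $k$-analytic space.
\end{thm}

\begin{proof}
We apply Theorem \ref{thm:PY}. Derived analytic spaces over $X_T$ glue along \'etale hypercoverings of $T$, since their $\infty$-topoi are hypercomplete. The conditions defining $H$ are \'etale local on $T$. So $H$ is a hypercomplete sheaf.

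A space flat over an underived affinoid is underived. Hence $H$ restricts on underived affinoids to $\Hilb(X/S)$, and (d) holds by \cite{CG} or by Proposition \ref{prop:classical}. Conditions (a), (b) and (c) hold relative to $S$ by Proposition \ref{prop:glue}, Lemma \ref{lem:conv} and Proposition \ref{prop:cot}. This finishes the proof for $S=\Sp(k)$.

For general $S$, regard $H$ as a sheaf on all derived affinoids, equipped with a map to $S$. Conditions (a) and (b) hold for $S$ and on the fibers of $H\to S$, so they hold for $H$. Let $x\in H(T)$ lie over $s\colon T\to S$. By (a), each term of the fiber sequence $\Der_{H/S}\to\Der_H\to\Der_S$ satisfies $\Der(M)\simeq\Omega\Der(M[1])$. Rotating the sequence for $M[1]$ gives
\[ \Der_H(x;M)\simeq\fib\big(\Der_S(s;M)\to\Der_{H/S}(x;M[1])\big). \]
As $s^*\bL_S$ is connective, the Yoneda lemma shows that this arrow comes from a map $\bL_{H/S,x}[-1]\to s^*\bL_S$. Its cofiber corepresents $\Der_H(x;-)$, and it commutes with base change because the other two terms do. This proves (c).
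\end{proof}

The same steps give the second application in \cite{AP}. For its underived case we rely on \cite{CG}, as that paper does.

\begin{cor}
Let $X\to S$ be a proper flat morphism and $Z\to S$ a separated morphism of $k$-analytic spaces. Then $\mathbf{Map}_S(X,Z)$ is a derived $k$-analytic space, separated over $S$.
\end{cor}

\begin{proof}
The truncation is an analytic space separated over $S$ by \cite[Proposition 5.3.3]{CG}, as quoted in \cite[\S1]{PYhom}. The functor $T\mapsto X_T$ preserves pushouts of thickenings by Proposition \ref{prop:glue}, and Postnikov towers by flatness. This gives (a) and (b). Let $h\colon X_T\to Z$ be a point and $p\colon X_T\to T$ the projection. Since $X_{T[M]}\simeq X_T[p^*M]$, the space of relative derivations at $h$ is $\Map(h^*\bL_{Z/S},p^*M)$. By Section \ref{sec:plus}, it is corepresented by $p_+h^*\bL_{Z/S}$, compatibly with base change. We conclude as in Theorem \ref{thm:main}.
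\end{proof}

\appendix
\section{An \'etale atlas for the underived Hilbert functor}\label{app}

This appendix serves only to make Theorem \ref{thm:main} independent of \cite{CG}. It does not reprove their stronger result that $\Hilb(X/S)$ is an ordinary analytic space. The method is the one used by Yu \cite[\S8]{Yu} for stable maps.

Besides Raynaud's theory of formal models \cite[\S4]{BL1}, we use three classical theorems.
\begin{enumerate}
\item[(i)] The Hilbert functor of a separated, finitely presented morphism of schemes is an algebraic space, separated and locally of finite presentation over the base (Artin; see \cite[Theorem 1.1]{OS}).
\item[(ii)] A morphism of quasi-compact admissible formal schemes is proper if and only if its generic fiber is \cite[\S4]{Temkin}.
\item[(iii)] If such a morphism has flat generic fiber, then its strict transform along some admissible blow-up of the target is flat \cite[Theorems 4.1 and 5.2]{BL2}.
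\end{enumerate}

\begin{prop}\label{prop:classical}
Let $X\to S$ be separated. There are affinoids $U_i\to\Hilb(X/S)$ whose pullbacks to any affinoid $T\to\Hilb(X/S)$ are analytic spaces forming an \'etale covering of $T$.
\end{prop}

\begin{proof}
We may assume that $S$ is affinoid. Suppose first that $X$ is quasi-compact. Choose a formal model $\fX\to\fS$, which is automatically separated. Fix $\varpi\in k$ with $0<|\varpi|<1$, and let a subscript $n$ denote reduction modulo $\varpi^n$. By (i), $\fH_n=\Hilb(\fX_n/\fS_n)$ is a separated algebraic space over $\fS_n$, and it is the reduction of $\fH_{n+1}$. For an admissible formal $\fS$-scheme $\fT$, the set $\fH(\fT)=\lim_n\fH_n(\fT_n)$ consists of the closed formal subschemes of $\fX\times_\fS\fT$ that are proper and flat over $\fT$.

For quasi-compact $T$, taking generic fibers defines by (ii) a map
\[ \colim_{\fT}\fH(\fT)\longrightarrow\Hilb(X/S)(T), \]
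where the filtered colimit runs over the models of $T$ over $\fS$. This map is injective: a flat family has no $\varpi$-torsion, so it is the closure of its generic fiber. It is also surjective. Indeed, the closure of a family $Y\subset X_T$ is proper over $\fT$ by (ii), and it is flat for a suitable $\fT$ by (iii).

Choose an \'etale covering of $\fH_1$ by affine schemes. These lift uniquely to affine schemes \'etale over each $\fH_n$, and so define affine formal schemes $\fU_i\to\fH$, topologically of finite type. Let $U_i$ be the generic fiber of $\fU_i$. Raynaud's theorem gives $U_i(T)=\colim_\fT\fU_i(\fT)$, hence a map $U_i\to\Hilb(X/S)$. Now let $T\to\Hilb(X/S)$ come from $\fT\to\fH$. Filtered colimits commute with fiber products, so the pullback of $U_i$ to $T$ is the generic fiber of $\fT\times_\fH\fU_i$. These formal schemes form an \'etale covering of $\fT$, which proves the claim.

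For general $X$, every affinoid point of $\Hilb(X/S)$ lies in $\Hilb(X'/S)$ for some quasi-compact open $X'\subset X$. An inclusion $X'\subset X''$ of two such opens has a model that is an open immersion, and this induces open immersions of the spaces $\fH_n$. The same computation of fiber products shows that $\Hilb(X'/S)$ is open in $\Hilb(X''/S)$. So the atlases of all the $\Hilb(X'/S)$ together form an atlas of $\Hilb(X/S)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} J.~Ant\'onio and M.~Porta, \emph{Derived non-archimedean analytic Hilbert space}, J. Inst. Math. Jussieu, published online 2020; arXiv:1906.07044.

\bibitem{BL1} S.~Bosch and W.~L\"utkebohmert, \emph{Formal and rigid geometry I. Rigid spaces}, Math. Ann. \textbf{295} (1993), 291--317.

\bibitem{BL2} S.~Bosch and W.~L\"utkebohmert, \emph{Formal and rigid geometry II. Flattening techniques}, Math. Ann. \textbf{296} (1993), 403--429.

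\bibitem{CG} B.~Conrad and O.~Gabber, \emph{Spreading-out of rigid-analytic families and observations on $p$-adic Hodge theory}, manuscript; cited here through \cite{AP,PYhom}.

\bibitem{Flenner} H.~Flenner, \emph{Eine Bemerkung \"uber relative Ext-Garben}, Math. Ann. \textbf{258} (1981), 175--182.

\bibitem{Hall} J.~Hall, \emph{Cohomology and base change for algebraic stacks}, Math. Z. \textbf{278} (2014), 401--429; arXiv:1206.4179.

\bibitem{Kiehl} R.~Kiehl, \emph{Der Endlichkeitssatz f\"ur eigentliche Abbildungen in der nichtarchimedischen Funktionentheorie}, Invent. Math. \textbf{2} (1967), 191--214.

\bibitem{SAG} J.~Lurie, \emph{Spectral algebraic geometry}, book draft, 2018.

\bibitem{OS} M.~Olsson and J.~Starr, \emph{Quot functors for Deligne--Mumford stacks}, Comm. Algebra \textbf{31} (2003), 4069--4096.

\bibitem{PYspaces} M.~Porta and T.~Y.~Yu, \emph{Derived non-archimedean analytic spaces}, Selecta Math. \textbf{24} (2018), 609--665; arXiv:1601.00859.

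\bibitem{PYrep} M.~Porta and T.~Y.~Yu, \emph{Representability theorem in derived analytic geometry}, J. Eur. Math. Soc. \textbf{22} (2020), 3867--3951; arXiv:1704.01683.

\bibitem{PYhom} M.~Porta and T.~Y.~Yu, \emph{Derived Hom spaces in rigid analytic geometry}, Publ. Res. Inst. Math. Sci. \textbf{57} (2021), 921--958; numbering as in arXiv:1801.07730.

\bibitem{PYK} M.~Porta and T.~Y.~Yu, \emph{Non-archimedean quantum K-invariants}, arXiv:2001.05515.

\bibitem{Temkin} M.~Temkin, \emph{On local properties of non-Archimedean analytic spaces}, Math. Ann. \textbf{318} (2000), 585--607.

\bibitem{Wang} Q.~Wang, \emph{The relative GAGA theorem and an application to the analytic mapping stacks}, arXiv:2601.12299.

\bibitem{Yu} T.~Y.~Yu, \emph{Gromov compactness in non-archimedean analytic geometry}, J. Reine Angew. Math. \textbf{741} (2018), 179--210; arXiv:1401.6452.

\end{thebibliography}

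\end{document}
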